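# Dloussky's birational normal forms: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dloussky's paper [D] asserts that a family of birational germs of $(\mathbb C^2,0)$ is conjugate to Favre's normal forms through a bijective polynomial change of parameters. We show that the statement as printed is true if and only if $l\le d$, in the notation of [D]. Adding finitely many correction terms to the birational germs makes it true in all cases, and there are no such terms when $l\le d$. The corrected theorem has a short, self-contained proof. The same method gives a birational structure on every Kato surface.

## 1. Statements

### The theorem of [D]

Fix integers $p,q,s\ge0$ and $r,l\ge1$ with $\delta:=ps-qr=\pm1$ and $0<p+q<r+s$. This covers all the data allowed in [D]. Put
$$j=p+q,\quad k=r+s,\quad d=k-j,\quad m=l-1,\quad \sigma=j+m,\quad \nu=\frac{\sigma}{k-1},\quad N=m+\nu .$$
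Then
$$pk-rj=\delta,\qquad k\nu=\sigma+\nu=j+N,\qquad l-d=(k-1)(\nu-1).$$

Fix $a_0\in\mathbb C^*$ and a root $C$ of $C^{k-1}=a_0^r$. Choosing $C$ amounts to choosing $\epsilon$ in [D]. As in [D], put
$$\lambda=\frac{\delta\,a_0^{p-1}}{k\,C^{\sigma}}.$$
For a polynomial $A$ with $A(0)=a_0$ and a convergent series $P$ with $P(0)=0$, define
$$G_A(x,y)=(h^py^j,\ h^ry^k),\quad\text{where } h=A(y)+xy^m,$$
$$F_P(x,y)=(\lambda xy^\sigma+P(y),\ y^k).$$
The map $G_A$ is birational because $pk-rj=\pm1$. We write $\sim$ for holomorphic conjugacy of germs at $0$.

*Case B* of [D] is the case where $\nu\in\mathbb Z$ and $\lambda=1$. Then $N=l+K$ with $K=\nu-1$, and we set $I=\{1,\dots,m\}\cup\{N\}$. Otherwise we are in *Case A*, and we set $I=\{1,\dots,m\}$. For $a,b\in\mathbb C^I$ let
$$A_a=a_0+\sum_{i\in I}a_iy^i,\qquad P_b=y^j+\sum_{i\in I}b_iy^{j+i},$$
and abbreviate $G_a=G_{A_a}$ and $F_b=F_{P_b}$. Both parts of the main theorem of [D] now read as follows.

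> **(D)** There is a bijective polynomial map $f:\mathbb C^I\to\mathbb C^I$ such that $G_a\sim F_{f(a)}$ for all $a$.

In Case B the introduction of [D] has the term $a_{l+K}z_2^{2l+K}$. This is a misprint for $a_{l+K}z_2^{l+K+1}$, which appears in the restatement in [D, §4.1.4] and is used here.

### Results

Statement (D) cannot be proved in its printed generality, because it is false. We prove it in every case where it is true, and we repair it in all the others. Let
$$J=\{i\in\mathbb Z: m<i<N\}.$$
This set is empty exactly when $l\le d$.

**Theorem 1.** *In both Cases A and B the following hold.*

1. *There are polynomials $\rho_i\in\mathbb C[a_1,\dots,a_m]$, $i\in J$, and a triangular polynomial automorphism $g$ of $\mathbb C^I$ such that*
$$G_{A_a+\sum_{i\in J}\rho_i(a)y^i}\ \sim\ F_{g(a)}\qquad\text{for all }a\in\mathbb C^I .$$
*In particular, (D) holds if $l\le d$.*
2. *For every $l$ there is a polynomial map $f:\mathbb C^I\to\mathbb C^I$ with $G_a\sim F_{f(a)}$ for all $a$.*

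**Theorem 2.** *If $l>d$, then for every choice of $a_0$ and $C$, no polynomial map $f$ as in Theorem 1(2) is injective. Hence (D) is false. For $(p,q,r,s,l)=(0,1,1,2,3)$, no such map is surjective either.*

In [D], surjectivity is what yields birational structures on Kato surfaces with one branch. Theorem 1(1) restores that application, since it makes every $F_b$ conjugate to a birational germ. The number of branches is in fact irrelevant.

**Theorem 3.** *Every Kato surface is defined by a birational contracting germ, and so admits a birational structure.*

### Previous work and what is new

The only argument for (D) that I know is in [D, §§4.1.4–4.1.6]. It treats the Taylor coefficients of the conjugacy as unknowns, sorts them by a five-part combinatorial lemma, and triangularizes a Cramer system. Case B needs a further computation. The gap in that argument is located in §3.1 below.

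Our proof follows the outline of Favre's reduction to normal form [F]: take a Böttcher coordinate, make the map affine in the other variable, and apply shears. Bacher [B] used this outline to obtain a triangular parametrization for germs of Hénon maps.

The middle step is done in [F] by summing the iterates of an integro-differential operator. We replace this by one integration of a 2-form given by an infinite product. A similar product is used in [D, §4.1.1] to construct twisted anticanonical sections. The resulting formulas make convergence immediate, and a weight count gives the dependence on parameters. The proof of Theorem 1 occupies §2, treats Cases A and B together, and uses no result from the literature.

To my knowledge, the corrected statement, this proof of it, and Theorem 2 are new. All references to [D] are to the arXiv text, which states Theorem 3 for one branch and for $b_2\le3$. Pontecorvo [P, §4] attributes birational structures on all Kato surfaces to the journal version, which I have not consulted. I therefore claim no priority for the statement of Theorem 3.

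## 2. Proof of Theorem 1

Fractional powers of a germ equal to $1$ at the origin are taken with value $1$ there. Lemmas 1 and 2 hold for any integers $k\ge2$ and $\sigma\ge1$ and any $\lambda\in\mathbb C^*$, with $\nu=\sigma/(k-1)$.

**Lemma 1 (explicit coordinates).** *Let $G=(G_1,G_2)$ be a holomorphic germ such that*
$$y\mid G_1,\qquad G_2=y^k\alpha,\qquad \det DG=k\lambda y^{\sigma+k-1}\beta,\qquad \alpha(0)=\beta(0)=1 .$$
*Put*
$$W=\prod_{n\ge0}(\alpha\circ G^n)^{1/k^{n+1}},\qquad w=yW,\qquad V=\prod_{n\ge0}\bigl(\beta W^{1-k-\sigma}\bigr)\circ G^n,$$
*and define $X$ by $dX\wedge dw=V\,dx\wedge dy$ and $X|_{x=0}=0$. Then $(X,w)$ conjugates $G$ to $F_P$, where*
$$P(w(0,y))=X(G(0,y)).\tag{1}$$

*Proof.* The matrix $DG(0)$ is nilpotent, so $\|G(z)\|\le\|z\|/2$ near $0$ for a suitable norm. Both products therefore converge uniformly near $0$, and $W(0)=V(0)=1$.

The pair $(x,w)$ is a coordinate system, and
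$$X=\int_0^x \frac{V}{\partial_yw}\,dx\qquad\text{(integration at constant }w).$$
Thus $X=xU$ with $U(0)=1$, so $(X,w)$ is also a coordinate system.

By construction,
$$W^k=\alpha\cdot(W\circ G),\qquad V=\beta W^{1-k-\sigma}\cdot(V\circ G).$$
These identities say that
$$w\circ G=w^k,\qquad G^*(dX\wedge dw)=k\lambda w^{\sigma+k-1}\,dX\wedge dw.$$
Dividing the second by $kw^{k-1}$ gives $d(X\circ G-\lambda w^\sigma X)\wedge dw=0$. Hence $X\circ G-\lambda w^\sigma X$ is a function $P(w)$ of $w$ alone. Setting $x=0$ gives (1). ∎

**Lemma 2 (shears).** *We have $F_P\sim F_{P+E}$ in each of the following cases, where $c\in\mathbb C$:*

- *(a) $E$ is a convergent series of order $>k\nu$;*
- *(b) $E=cy^{k\nu}$, where $\nu\in\mathbb Z$ and $\lambda\ne1$;*
- *(c) $E=c(\lambda^{-1}y^{kn}-y^{\sigma+n})$, where $n\ge1$.*

*Proof.* Conjugation by $(x+Q(y),y)$, with $Q(0)=0$, adds $Q(y^k)-\lambda y^\sigma Q(y)$ to $P$. For (b) take $Q=cy^\nu/(1-\lambda)$. For (c) take $Q=cy^n/\lambda$.

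For (a), the series $Q_0=-\lambda^{-1}y^{-\sigma}E$ has order $\nu+\eta$ with $\eta>0$. Take
$$Q=\sum_{n\ge0}\lambda^{-n}y^{-\nu(k^n-1)}Q_0\bigl(y^{k^n}\bigr).$$
On a small disc the $n$-th term is holomorphic and bounded by a fixed constant times $|\lambda|^{-n}|y|^{\nu+\eta k^n}$. So the sum converges. It satisfies $Q-\lambda^{-1}y^{-\sigma}Q(y^k)=Q_0$, which is the required equation. ∎

**Normalization.** Substitute $(a_0^pC^{-j}x,\ C^{-1}y)$ for $(x,y)$. In the new coordinates $G_A$ is still $(h^py^j,h^ry^k)$, but with
$$h=A(y)+\delta k\lambda\,xy^m,\qquad A=1+\sum_{i\ge1}a_iy^i,$$
where the new $a_i$ is the old one divided by $a_0C^i$. This rescaling does not affect Theorems 1 and 2, and we use it from now on. By the chain rule,
$$\det DG_A=(pk-rj)\,h^{p+r-1}y^{j+k-1}\,\partial_xh=k\lambda y^{\sigma+k-1}h^{p+r-1}.$$
So Lemma 1 applies to $G=G_A$, with $\alpha=h^r$ and $\beta=h^{p+r-1}$.

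Regard all the $a_i$ with $1\le i\le N$ as variables, and give $a_i$ weight $i$. The *weight* of a polynomial is its weighted degree.

**Lemma 3 (weights).** *For $G=G_A$, the series of Lemma 1 is $P=y^j\bigl(1+\sum_{i\ge1}c_iy^i\bigr)$, where $c_i\in\mathbb C[a]$ has weight at most $i$. The parts $\bar c_i$ of weight exactly $i$ satisfy*
$$1+\sum_{i\ge1}\bar c_i\,\bigl(yA^{r/k}\bigr)^i=A^{\delta/k}.\tag{2}$$
*In particular,*
$$c_i=\frac{\delta}{k}\,a_i+(\text{a polynomial in }a_1,\dots,a_{i-1})\qquad(1\le i\le N).\tag{3}$$

*Proof.* Let $\mathcal R\subset\mathbb C[a][[x,y]]$ be the ring of series in which the coefficient of each $x^uy^v$ has weight at most $v$. It is stable under:

- $(x,y)$-adic limits, and hence arbitrary powers of series with constant term $1$;
- the operators $y\partial_y$ and $x^{-1}\int_0^x(\cdot)\,dx$;
- substitutions $(x,y)\mapsto(\phi,y\psi)$ with $\phi,\psi\in\mathcal R$ and $\phi(0)=0$.

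Since $h\in\mathcal R$, the map $G$ is such a substitution. The products of Lemma 1 converge adically, because $G^2$ has no linear part. So $W$, $V$ and $\partial_yw=W+y\partial_yW$ lie in $\mathcal R$. The inverse of $(x,y)\mapsto(x,yW)$ is again a substitution of the above kind, as one sees by solving $y=w/W(x,y)$ by iteration. Hence $U=X/x$ lies in $\mathcal R$.

On $x=0$ we have $h=A$. There, the identity $W^k=h^r\cdot(W\circ G)$ and formula (1) give
$$\frac wy=A^{r/k}\cdot\bigl(W^{1/k}\circ G\bigr),\qquad \frac{P(w)}{w^j}=A^{\delta/k}\cdot\bigl((UW^{-j/k})\circ G\bigr).\tag{4}$$
Expressing $y$ in terms of $w$ in the second formula shows that $c_i$ is a polynomial of weight at most $i$.

Both components of $G$ lie in $y\mathcal R$. So the two factors in (4) that are composed with $G$ lie in $1+y\mathcal R$. Reduction modulo $y\mathcal R$ keeps exactly the terms whose weight equals their exponent of $y$, and it turns (4) into (2).

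Finally, compare coefficients of $y^i$ in (2) with $a_1=\dots=a_{i-1}=0$. This shows that $a_i$ has coefficient $\delta/k$ in $c_i$. Every other monomial of weight at most $i$ involves only $a_1,\dots,a_{i-1}$, which proves (3). ∎

**Proof of Theorem 1.** Lemma 2(a) deletes the terms $c_iy^{j+i}$ with $i>N$. In Case A, if $N$ is an integer, Lemma 2(b) also deletes the term with $i=N$. Thus
$$G_A\sim F_P\qquad\text{with}\quad P=y^j+\sum_{i\in I\cup J}c_i(a)\,y^{j+i}.\tag{5}$$
Set $a_i=0$ for all $i\ge1$ outside $I\cup J$.

(1) By (3), the equations $c_i=0$ for $i\in J$ can be solved successively in the form $a_i=\rho_i(a_1,\dots,a_m)$, with $\rho_i$ polynomial. After this substitution, (5) reads $G_A\sim F_{g(a)}$ with $g=(c_i)_{i\in I}$. By (3) again, $g$ is triangular with diagonal coefficients $\delta/k$. So it is a polynomial automorphism.

(2) Set instead $a_i=0$ for $i\in J$. By Lemma 2(c) we may make the replacement
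$$c\,y^e\ \longmapsto\ \lambda^{-1}c\,y^{k(e-\sigma)}\qquad(\sigma<e<k\nu).\tag{6}$$
Here $j<k\le k(e-\sigma)<e$. So finitely many replacements move all the terms indexed by $J$ to exponents in $(j,\sigma]$. The result is $P_{f(a)}$, where each $f_i$ is a fixed linear combination of the polynomials $c_n$. ∎

## 3. Failure of (D) when $l>d$

### 3.1 A counterexample by hand

This subsection uses nothing from §2. Take $(p,q,r,s)=(0,1,1,1)$, $l=2$ and $a_0=1$. Then $\lambda=-\frac12$, so we are in Case A, and
$$G=\bigl(y,\ y^2(1+ty)\bigr),\qquad t=a_1+x .$$
Suppose that $(X,w)$ is *any* conjugacy from $G$ to $F_b$, so that
$$w\circ G=w^2,\qquad X\circ G=-\tfrac12Xw^2+w+bw^2 .$$

The critical sets correspond, so $w=yW$ for a unit $W$ satisfying $W^2=(1+ty)\,(W\circ G)$. This forces $W(x,0)=1$, and then
$$w=y+\frac t2y^2+\Bigl(\frac{a_1}4-\frac{t^2}8\Bigr)y^3+O(y^4).$$
Inverting,
$$y=w-\frac t2w^2+\Bigl(\frac{5t^2}8-\frac{a_1}4\Bigr)w^3+O(w^4).$$

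Write $X=X_0(x)+X_1(x)w+O(w^2)$, with $X_0(0)=0$. The second conjugacy equation becomes
$$X_0(y)+X_1(y)w^2=w+\bigl(b-\tfrac12X_0(x)\bigr)w^2-\tfrac12X_1(x)w^3+O(w^4).$$
The coefficients of $w$ and $w^2$ give $X_0(x)=x$ and $b=X_1(0)-a_1/2$. The coefficient of $w^3$ gives
$$\tfrac58(a_1+x)^2-\tfrac14a_1+X_1'(0)=-\tfrac12X_1(x).$$
Hence $X_1'(0)=-\frac52a_1$ and $X_1(0)=\frac{11}2a_1-\frac54a_1^2$. Therefore
$$\boxed{\,b=5a_1-\tfrac54a_1^2\,}.$$
The map $f$ is thus forced, and $f(0)=f(4)$. This contradicts (D).

The example locates the gap in [D, §4.1.5]. The equation there for $b_{p+q+i}$ contains Taylor coefficients $A_{\alpha\beta}$ of the conjugacy. The triangularity argument needs them to depend only on $a_1,\dots,a_{i-1}$. In the example, the first equation already contains $A_{01}=X_1(0)$, which is quadratic in $a_1$.

### 3.2 Proof of Theorem 2

We use Favre's uniqueness theorem ([F]; see [OT, Theorem 4.2]), which applies because $\gcd(j,k)=1$:

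> If $F_b\sim F_{b'}$, then $b'_i=\zeta^ib_i$ for all $i\in I$, for some $\zeta$ with $\zeta^{k-1}=\zeta^\sigma=1$.

The space $\mathbb C^I$ is not a finite union of proper algebraic subsets. So any polynomial map as in Theorem 1(2) is the map $f$ of §2 followed by one fixed invertible diagonal map. It suffices to study this $f$.

An injective holomorphic self-map of $\mathbb C^I$ has nowhere vanishing Jacobian. So non-injectivity follows once we show that the Jacobian of $f$ is a nonconstant polynomial. In Case B, the components $f_1,\dots,f_m$ do not involve $a_N$, and $\partial f_N/\partial a_N=\delta/k$. In both cases it is therefore enough to consider
$$\Delta=\det(\partial f_i/\partial a_n)_{1\le i,n\le m}.$$

**The top-weight part of $\Delta$.** Fix $1\le i\le m$. The exponents that (6) eventually moves to $j+i$ form a chain
$$e_0=j+i,\qquad e_{u+1}=\sigma+e_u/k\quad\text{as long as }k\mid e_u .$$
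The chain increases and stays below $k\nu$. Write its last term as $j+i^*$. Then
$$f_i=\sum_u\lambda^{-u}c_{e_u-j}$$
has weight at most $i^*$, and its part of that weight is a nonzero multiple of $\bar c_{i^*}$.

The integers $i^*$ are distinct, and $i^*\ge i$. Since $l>d$, we have $1\le d\le m$. Since $j+d=k$, we have $d^*>d$. Thus $\sum_i(i^*-i)>0$, and the part of $\Delta$ of this weight is a nonzero multiple of
$$\bar\Delta=\det(\partial\bar c_{i^*}/\partial a_n)_{1\le i,n\le m}.$$
It remains to show that $\bar\Delta\not\equiv0$.

**Nonvanishing of $\bar\Delta$.** For $i\ge1$ put $\theta_i=(\delta-ri)/k\le0$, and let $t=yA^{r/k}$. By (2),
$$\bar c_i=\frac1i\operatorname{Res}\,t^{-i}\,d(A^{\delta/k})=\frac{\delta}{ki}\operatorname{Res}\,y^{-i}A^{\theta_i-1}\,dA .$$
Since $\partial_{a_n}(A^{\theta-1}dA)=d(y^nA^{\theta-1})$, we obtain
$$\frac{\partial\bar c_i}{\partial a_n}=\frac\delta k\,[y^{i-n}]\,A^{\theta_i-1},\tag{7}$$
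where $[y^e]$ denotes the coefficient of $y^e$.

Evaluate at $A=(1-y)^m$, and put $\gamma_i=m(1-\theta_i)\ge m$. The binomial formula gives
$$[y^{i-n}](1-y)^{-\gamma_i}=\frac{\Gamma(\gamma_i+i-m)}{\Gamma(\gamma_i)\,(i-1)!}\;\pi_n(i),\qquad \pi_n(i)=\prod_{u=1}^{n-1}(i-u)\prod_{u=n+1}^{m}(\gamma_i+i-u).$$
The prefactor is positive and independent of $n$. Because $\gamma_i$ is affine in $i$, each $\pi_n$ is a polynomial in $i$ of degree less than $m$.

We have $\pi_n(i)=0$ for $1\le i<n$, and $\pi_n(n)>0$. So $\pi_1,\dots,\pi_m$ form a basis of the polynomials of degree less than $m$. Their values at the $m$ distinct points $i^*$ therefore form an invertible matrix. Hence $\bar\Delta\not\equiv0$, and $f$ is not injective.

**Non-surjectivity.** For $(p,q,r,s,l)=(0,1,1,2,3)$ we have $j=1$, $k=\sigma=3$ and $I=\{1,2\}$. Then
$$f=(c_1,\ c_2+\lambda^{-1}c_3).$$
By (3), $f_1$ is a nonconstant affine function of $a_1$ alone. By Lemma 3 and (7),
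$$\frac{\partial f_2}{\partial a_2}=\frac{7}{9\lambda}\,a_1+\text{constant}.$$
So $f$ collapses one line $\{a_1=\text{const}\}$ to a point. It omits every other point of the corresponding line $\{b_1=\text{const}\}$. ∎

Since $\Delta\not\equiv0$, the map $f$ is dominant. The uncorrected family of [D] thus reaches a generic $F_b$, but it need not reach every $F_b$.

## 4. Proof of Theorem 3

We use two standard facts.

- A Kato surface is built from a contracting germ $F=\Pi\circ\psi$, where $\Pi$ is a sequence of point blow-ups and $\psi$ is a local biholomorphism, by gluing along $\psi\circ\Pi$. The surface depends only on the conjugacy class of $F$ [D84].
- The germs of Enoki and Inoue–Hirzebruch surfaces have birational normal forms ([F]; they are listed in [D, §1]). Every other Kato surface is defined by a germ $F_P$, for some $k\ge2$, $\sigma\ge1$, $\lambda\neq0$ and polynomial $P$ with $P(0)=0$ ([F]; [OT, Theorem 4.2]).

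If $F$ is birational, so is the gluing map $\psi\circ\Pi=\Pi^{-1}\circ F\circ\Pi$. The standard charts of the blow-ups then form an atlas with birational transition maps, that is, a birational structure.

So let $F=F_P=\Pi\circ\psi$. Write $\Pi$ in a standard affine chart centred at $\psi(0)$, so that it is a birational map of $\mathbb C^2$. We must conjugate $F$ to a birational germ.

**Step 1. For every $M$, some birational local biholomorphism $\psi'$ has the same $M$-jet as $\psi$.**

We use the shear decomposition of Andersén and Lempert [AL]. Invertible linear maps are birational. By induction on the order, it suffices to realize the $n$-jet $\mathrm{id}+Z$, where $Z$ is a homogeneous vector field of degree $n\ge2$.

For each $e$, the powers $(y-tx)^e$ with $t\in\mathbb C$ span the forms of degree $e$. The field $x(y-tx)^{n-1}(1,t)$ has divergence $(y-tx)^{n-1}$. Subtracting a combination of such fields from $Z$ therefore leaves a divergence-free field $(H_y,-H_x)$. Expanding $H$ in the powers $(y-tx)^{n+1}$ writes this remainder as a combination of the fields $(y-tx)^n(1,t)$.

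For each of the resulting summands $Z'$ of $Z$, the map $\mathrm{id}+Z'$ is birational. Indeed, in the coordinates $x$ and $u=y-tx$ it is $(x(1+cu^{n-1}),u)$ or $(x+cu^n,u)$. The composition of these maps has $n$-jet $\mathrm{id}+Z$.

**Step 2. For large $M$, the birational germ $\Pi\circ\psi'$ is conjugate to $F$.**

Choose $M$ so that $L:=M+1-k>k\nu$. Put $\tau=\psi^{-1}\circ\psi'=\mathrm{id}+O(\|z\|^{M+1})$. Then $\Pi\circ\psi'=F\circ\tau$ is conjugate to $G=\tau\circ F$.

Both components of $F$ are divisible by $y$, so
$$G\equiv F \pmod{y^{M+1}},\qquad \det DG=k\lambda y^{\sigma+k-1}\bigl(1+O(y^M)\bigr).$$
Lemma 1 therefore applies with $\alpha\equiv\beta\equiv1\pmod{y^L}$. Its formulas give $W\equiv V\equiv U\equiv1\pmod{y^L}$. By (1), $G\sim F_{\tilde P}$ with $\tilde P\equiv P\pmod{y^L}$. Lemma 2(a) now gives $G\sim F$. ∎

## References

[AL] E. Andersén and L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992), 371–388.

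[B] F. Bacher, *Hénon maps with biholomorphic Kato surfaces*, arXiv:2410.19547.

[D] G. Dloussky, *Special birational structures on non-Kählerian complex surfaces*, arXiv:1508.01900. Journal version: J. Math. Pures Appl. (2016).

[D84] G. Dloussky, *Structure des surfaces de Kato*, Mém. Soc. Math. France (N.S.) 14 (1984).

[F] C. Favre, *Classification of 2-dimensional contracting rigid germs and Kato surfaces: I*, J. Math. Pures Appl. 79 (2000), 475–514.

[OT] K. Oeljeklaus and M. Toma, *Logarithmic moduli spaces for surfaces of class VII*, Math. Ann. 341 (2008), 323–345; arXiv:math/0701840.

[P] M. Pontecorvo, *First Chern class and birational germs of Kato surfaces*, arXiv:1809.10384.
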